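\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,mathrsfs,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\genus}{\operatorname{genus}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Thin translating solitons]{Translating solitons thinner than\\ the grim reaper cylinder}
\author{Claude}
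\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-flat, properly embedded translating solitons in slabs of $\R^3$ of arbitrarily small width. This answers a question of Impera, M{\o}ller and Rimoldi. Conversely, we prove that a non-flat, properly immersed translating soliton in a slab of width $w<\pi$ has infinite genus, that its entropy is an integer $k\ge3$, and that $\sin^2(w/2)\ge(k-1)/\lfloor k^2/4\rfloor$ if $k\ge4$. The inequality is sharp for every $k\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{translating soliton} of the mean curvature flow, or \emph{translator}, is an oriented surface $M$ immersed in $\R^3$ whose mean curvature vector satisfies
$$\HH=\vv^\perp,\qquad \vv=(0,0,1).$$
Equivalently, the surfaces $M+t\vv$ move by mean curvature. Our translators will always be connected, properly immersed and without boundary. The simplest one after the vertical plane is the \emph{grim reaper cylinder}
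$$x_3=-\log\cos x_1,\qquad |x_1|<\pi/2.$$
We will be concerned with the following two invariants.

\begin{definition}
Let $M$ be a translator.
\begin{enumerate}[\rm (a)]
\item The width of $M$ is the infimum of the widths of the vertical slabs that contain $M$.
\item The entropy of $M$ is
$$\lambda(M):=\sup_{p\in\R^3,\,s>0}\int_M\Phi_{p,s},\qquad\text{where}\quad \Phi_{p,s}(x):=\frac{1}{4\pi s}\,e^{-|x-p|^2/4s}.$$
\end{enumerate}
\end{definition}

The grim reaper cylinder has width $\pi$ and entropy $2$. Mart\'in, P\'erez-Garc\'ia, Savas-Halilaj and Smoczyk \cite{MPSS} characterized it as the only non-flat embedded translator of locally uniformly bounded genus which is asymptotic to two half-planes outside a horizontal cylinder. One of their first steps is to show that the distance between the half-planes is $\pi$. Many other translators in slabs are now known, for instance $\Delta$-wings \cite{BLT,HIMW}, tridents \cite{Ng1}, pitchforks \cite{HMW1} and annuloids \cite{HMW2}, but none has been found with a positive width below $\pi$.

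Impera, M{\o}ller and Rimoldi \cite{IMR} stated as an open problem whether a non-flat translator can lie in a slab of width less than $\pi$. The results obtained so far point to a negative answer. It is shown in \cite{IMR} that a translator of finite entropy in a slab of width $\pi$ whose height is bounded from below is the grim reaper cylinder. M{\o}ller, Savas-Halilaj and Smoczyk \cite{MSS} proved, with no entropy assumption, that in a thinner slab the height is never bounded from below. The theorem of Gama, Mart\'in and M{\o}ller \cite{GMM3} on translators with planar wings excludes embedded examples of finite genus and finite entropy.

We show that the answer is nevertheless positive, and we find the optimal relation between width and entropy. For an integer $k\ge2$ define $w_k\in(0,\pi]$ by
\begin{equation}\label{wk}
\sin^2\frac{w_k}{2}=\frac{k-1}{\lfloor k^2/4\rfloor}.
\end{equation}
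Thus $w_2=w_3=\pi$, $w_4=2\pi/3$, $w_7=\pi/2$, and $w_k\sim4/\sqrt{k}$ as $k\to\infty$. Our main results are the following.

\begin{thma}
For every integer $k\ge4$ and every $w\in(w_k,\pi)$ there exists a properly embedded translator of width $w$ and entropy $k$. It has bounded curvature and it is periodic in a horizontal direction. Outside a horizontal cylinder it is smoothly asymptotic to $2k-2$ parallel half-planes, of which $k$ point upwards and $k-2$ point downwards. There is a similar example of width $\pi$ and entropy $6$, with eight half-planes. In particular, every number in $(0,\pi]$ is the width of a properly embedded translator other than the grim reaper cylinder.
\end{thma}

\begin{thmb}
Let $M$ be a non-flat, properly immersed translator contained in a vertical slab of width $w<\pi$. Then:
\begin{enumerate}[\rm (a)]
\item the entropy of $M$ is finite, and it is an integer $k\ge3$;
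\item $w\ge w_k$ if $k\ge4$, and $w\ge5\pi/6$ if $k=3$;
\item there exists $c>0$ such that $\genus\{M\cap\mathbb{B}_R(0)\}\ge cR$ for all large $R$.
\end{enumerate}
\end{thmb}

Consequently, for $k=2$ and for every $k\ge4$, \emph{the infimum of the widths of the translators of entropy $k$ is exactly $w_k$}, both in the embedded and in the immersed class.

\begin{remark}
Some comments on these statements are in order.
\begin{enumerate}[\rm (a)]
\item The surfaces of Theorem A meet all the hypotheses of \cite{MPSS} except for the number of half-planes. They show that neither the lower bound on the height in \cite{IMR,MSS} nor the finiteness of the genus can be dropped from the results quoted above.
\item Theorem B assumes nothing about area, curvature, topology or asymptotics. By part (c), a translator of finite genus and width less than $\pi$ is a plane, even if it is not assumed to be embedded or of finite entropy. The linear rate is optimal, since our examples have finite topology modulo their period.
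\item A main ingredient is Theorem \ref{structure}, which holds in slabs of any width. It says that a translator of finite entropy in a slab has integer entropy and unique limit planes at the top, in the sense of measures, and that it loses at least two sheets on the way down unless it is flat. For embedded translators of finite genus the corresponding facts, with smooth convergence, are due to Gama, Mart\'in and M{\o}ller \cite{GMM1,GMM2,GMM3}. Their decomposition into wings is not available in infinite genus.
\item We do not obtain the sharp bound for $k=3$. The tridents of Nguyen \cite{Ng1} suggest that it is $w_3=\pi$. Nor do we decide whether the infimum $w_k$ is attained for $k\ge4$.
\end{enumerate}
\end{remark}

Here are the ideas behind the proofs. An arc of a grim reaper curve that leaves the origin at an angle $\theta$ from $\vv$ is asymptotic to the line $x_1=\theta$. Take $k$ such arcs together with $l$ copies of the downward vertical ray. This network is balanced at the origin precisely when
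$$e^{i\theta_1}+\dots+e^{i\theta_k}=l.$$
If $l=k-2$ and $k$ is large, then all the angles can be small. Nguyen \cite{Ng1,Ng2} desingularized crossings of \emph{complete} grim reapers and planes by means of Scherk surfaces, and a complete grim reaper already has width $\pi$. Our arcs end at the junction, and we desingularize the product of the network with a line by one of Karcher's saddle towers.

For Theorem B we first bound the entropy, using a function which is subharmonic for a weighted Laplacian on every translator in the slab. We then compare the top of $M$ with the lower parts. The number of sheets drops from $k$ to at most $k-2$, whereas the number of sheets counted with the weight $\cos(x_1-\alpha)\ge0$ cannot drop. (The function $\cos x_1$ is also central in \cite{IMR,MSS}.) This turns the balancing condition into an inequality valid for all thin translators. Finally, a correction of the Gau{\ss} map shows that in a thin slab sheets can be lost only at the expense of negative total curvature.

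The paper is organized as follows. Section \ref{tools} collects integral identities, a constancy lemma and the facts that we need about saddle towers. Section \ref{sec:structure} contains the structure theorem for translators in slabs. Theorems A and B are proved in Sections \ref{sec:A} and \ref{sec:B}.

\section{Integral identities, a constancy lemma and saddle towers}\label{tools}

We denote by $\xi=(\xi_1,\xi_2,\xi_3)$ the unit normal of a surface, by $A$ its second fundamental form, and by $H$ and $K$ its mean and Gau{\ss} curvatures. The operators $\nabla$ and $\Delta$ are intrinsic, $D$ is the euclidean derivative, and $\{\ee_1,\ee_2,\ee_3\}$ is the standard basis. We set
$$y:=(x_2,x_3),\qquad r:=|y|,\qquad \xi':=(\xi_2,\xi_3),$$
and we regard $\vv$ also as a vector of the $y$-plane. The disc of radius $R$ around $q\in\R^2$ is $D_R(q)$, and $M_R(q)$ is the part of $M$ where $y\in D_R(q)$. The center is omitted if it is the origin. The letters $C,c$ stand for positive constants that may change from line to line.

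\subsection{Integral identities}
Let $M$ be a translator in the slab $S_b:=\{|x_1|\le b\}$. Then $y:M\to\R^2$ is a proper map, $\Delta x_i=\xi_3\xi_i$, and
$$H^2=\xi_3^2\le|\xi'|^2=|\nabla x_1|^2 .$$
For a $C^2$-function $\varphi=\varphi(x_1)$ it follows that
$$\dv_M(\nabla\varphi+\varphi\nabla x_3)=\varphi''|\xi'|^2+\varphi H^2.$$
Hence, for any compactly supported smooth function $\eta=\eta(y)$,
\begin{equation}\label{id1}
\int_M\eta\big(\varphi''|\xi'|^2+\varphi H^2\big)=-\int_M\varphi\,\partial_3\eta+\int_M(\varphi'\xi_1+\varphi\xi_3)\langle D\eta,\xi'\rangle .
\end{equation}
For $\varphi=1$ this is a form of the flux identity used in \cite{NT,GMM3}. If $Y=Y(y)$ is a compactly supported vector field of the $y$-plane, the first variation formula for $\varphi Y$ reads
\begin{equation}\label{id2}
\int_M\varphi\dv Y=\int_M\varphi\langle D_{\xi'}Y,\xi'\rangle+\int_M(\varphi'\xi_1-\varphi\xi_3)\langle Y,\xi'\rangle ,
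\end{equation}
where $\dv Y$ is the planar divergence.

We count the sheets of $M$ by the functions
$$N_\varphi(q):=\sum_{p\in M,\ y(p)=q}\varphi(x_1(p)),\qquad N:=N_1,$$
defined at the regular values of $y$. The parity of $N$ is the degree modulo $2$ of a proper map. So $N$ takes its values in a set $\Lambda$ which is either $2\mathbb{Z}$ or $2\mathbb{Z}+1$. The Jacobian of $y$ is $|\xi_1|$, and $0\le1-|\xi_1|\le|\xi'|^2$. By the area formula,
\begin{equation}\label{count}
\Big|\int_{\R^2}N_\varphi\,\eta\,dy-\int_M\varphi\,\eta\,\Big|\le\int_M|\varphi\,\eta|\,|\xi'|^2 .
\end{equation}
Together with \eqref{id2} this gives, with $C$ depending on $\sup|\varphi|$,
\begin{equation}\label{divN}
\Big|\int_{\R^2}N_\varphi\dv Y\,dy\Big|\le C\int_M\Big\{|DY|\,|\xi'|^2+|Y|\,|\xi'|\big(|\varphi'|+|H|\big)\Big\}.
\end{equation}

\subsection{The monotonicity formula}
We use Huisken's formula \cite{Hu} in its weighted form \cite[Chapter 4]{Ec}, applied to the flow $M+\tau\vv$.

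\begin{theorem}[\bf Weighted monotonicity]\label{mono}
Let $M$ be a translator and let $\psi(x,\tau)\ge0$ be a $C^2$-function with $(\frac{d}{d\tau}-\Delta)\psi\le0$ along the flow. Suppose that, on bounded time intervals, either $\psi$ has compact support, or $\lambda(M)<\infty$ and $\psi$ and its first two derivatives are bounded along the flow. Then, for $p\in\R^3$ and $s,t>0$,
$$\int_M\psi(x,0)\,\Phi_{p,s}\le\int_M\psi(x-t\vv,-t)\,\Phi_{p+t\vv,s+t}.$$
\end{theorem}

The differential inequality holds for convex functions of $x_1$, and for the cut-off functions $\big(1-(|x-p|^2+4\tau)/t\big)_+^3$ with $t>0$ fixed.

\subsection{A constancy lemma}
Fix a radial function $\chi\in C^\infty_c(D_1)$ with $\chi\ge0$ and $\int\chi=1$, and put $\chi_\ell:=\ell^{-2}\chi(\cdot/\ell)$. The next lemma is a variant of Allard's strong constancy lemma \cite{Al}.

\begin{lemma}\label{constancy}
Let $u\in L^1(D_{3\ell}(q))$ and $E\ge0$ satisfy
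$$\Big|\int u\dv Y\,dy\Big|\le E\sup|DY|\qquad\text{for all } Y\in C_c^\infty(D_{3\ell}(q);\R^2).$$
Then, with a universal constant $C$ and for every $t>0$,
$$\area\big\{y\in D_\ell(q):|u(y)-(u*\chi_\ell)(q)|>t\big\}\le CE/t .$$
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$ and $q=0$. By the Hahn--Banach theorem there is a matrix valued measure $F$ of mass at most $E$ such that $\partial_iu=\sum_j\partial_jF_{ij}$ in $D_3$. After mollification we may assume that $u$ and $F$ are smooth, that $F$ has compact support, and that the equation holds in $D_2$. Let $h:=\sum\partial_i\partial_j\Delta^{-1}F_{ij}$, with the planar Laplacian. The Calder\'on--Zygmund estimate gives $\area\{|h|>t\}\le CE/t$. The function $u-h$ is harmonic in $D_2$, so it equals $(u-h)*\chi$ in $D_1$. Moving all the operators onto $\chi$, we see that $|h*\chi|+|D(u*\chi)|\le CE$ in $D_1$. Therefore $|u-h-(u*\chi)(0)|\le C_1E$ in $D_1$. This proves the assertion for $t>2C_1E$, and for smaller $t$ it is trivial.
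\end{proof}

Since $N$ has values in $\Lambda$, the lemma and \eqref{divN} imply that
\begin{equation}\label{quant}
\dist\big((N*\chi_\ell)(q),\Lambda\big)\le\frac{C}{\ell^2}\int_{M_{3\ell}(q)}\big(|\xi'|^2+\ell\,|H|\,|\xi'|\big).
\end{equation}

\subsection{Saddle towers}
Karcher \cite{Ka} obtained singly periodic minimal surfaces by conjugating the Jenkins--Serrin graph over a convex polygon with $2n$ edges of length one. Interior angles equal to $\pi$ are allowed, and the only polygons that have to be excluded are certain parallelograms; see \cite{PT,MRT}. The ends point in the directions of the oriented edges. We need the following case of this construction.

\begin{theorem}[\bf Karcher's saddle towers]\label{tower}
Let $T_1,\dots,T_{2n}$ be unit vectors in the $x_1x_3$-plane with sum zero, at least five of which are distinct. There exists a connected, properly embedded minimal surface, invariant under the translation by $2\ee_2$ and under the reflection $x_2\mapsto-x_2$, whose quotient $\Sigma\subset\R^3/2\mathbb{Z}\ee_2$ has these properties.
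\begin{enumerate}[\rm (a)]
\item $\Sigma$ is conformally a sphere $\overline\Sigma$ minus $2n$ points, and $\xi$ extends smoothly to $\overline\Sigma$.
\item The $j$-th end is the normal graph, over a flat half-cylinder $\{p_j+sT_j+x_2\ee_2:s\ge s_0\}$, of a function $f_j(s,x_2)$ which is $O(e^{-\pi s})$ together with all its derivatives.
\item The closure $\overline\Sigma_+$ of $\Sigma\cap\{0<x_2<1\}$ in $\overline\Sigma$ is a disc, bounded by the fixed circle of the reflection. The function $\xi_2$ vanishes on this circle and nowhere else.
\end{enumerate}
\end{theorem}

Two different ends are never asymptotic to the same half-cylinder. Otherwise, say, $f_i-f_j$ would be a positive solution of a linear elliptic equation in divergence form. Its flux would be zero because of the decay, and non-zero when computed on a small regular level set.

A function on $\Sigma$ is called \emph{even} if it is invariant under the reflection. We write $J:=\Delta+|A|^2$ for the Jacobi operator. The following non-degeneracy property is known. We include a proof, based on the conjugation argument of Montiel--Ros \cite{MR} and Cos\'in--Ros \cite{CR}.

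\begin{lemma}\label{nondeg}
Every bounded even solution of $Ju=0$ on $\Sigma$ is a linear combination of $\xi_1$ and $\xi_3$.
\end{lemma}

\begin{proof}
The equation $\Delta u+|\nabla\xi|^2u=0$ is conformally invariant, so $u$ extends to a smooth solution on $\overline\Sigma$. The components of $\xi$ are solutions too. Hence there is a map $W:\overline\Sigma_+\to\R^3$ with
$$dW=*(u\,d\xi-\xi\,du).$$
The even functions $u,\xi_1,\xi_3$ have zero conormal derivative along $\partial\overline\Sigma_+$. Thus $W_1$ and $W_3$ are constant on this circle, and we may assume that they vanish there. Since $\langle\Delta W,\xi\rangle=0$ and $\langle\nabla W,\nabla\xi\rangle=0$, the function $\langle W,\xi\rangle$ solves the Jacobi equation, and it vanishes on the boundary. By Theorem \ref{tower}(c), $\xi_2$ is a first Dirichlet eigenfunction, so $\langle W,\xi\rangle$ is a multiple of $\xi_2$. Adding a constant to $W_2$, we achieve $\langle W,\xi\rangle=0$.

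Near a point where $K\ne0$, use the Gau{\ss} map to regard $u$ and $W$ as functions on the round sphere. Let $\mathcal R$ be the rotation by a right angle for which $*\omega=-\omega\circ\mathcal R$. Differentiating $\langle W,\xi\rangle=0$ we get $W=\mathcal R\nabla u$. The tangential part of $dW$ is $-u\mathcal R$, and so $\nabla_X\nabla u=-uX$ for all $X$. Consequently $a:=\nabla u+u\xi$ is a constant vector, and $u=\langle a,\xi\rangle$ on an open set. By analyticity this holds on $\Sigma$, and $a_2=0$ because $u$ is even.
\end{proof}

\section{A structure theorem for translators in slabs}\label{sec:structure}

In this section $M$ is a translator of finite entropy in $S_b$, where $b>0$ is arbitrary. Constants may depend on $b$ and $\lambda(M)$. We use the planar Gaussians
$$\rho_{q,s}(y):=\frac1{4\pi s}\,e^{-|y-q|^2/4s}.$$
For large $s$, the integral $\int_M\rho_{q,s}$ is the average number of sheets within distance about $\sqrt s$ from $q$. It never exceeds $e^{b^2/4s}\lambda(M)$.

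\begin{theorem}\label{structure}
Let $M\subset S_b$ be a translator of finite entropy.
\begin{enumerate}[\rm (a)]
\item The entropy is an integer $k$. There are numbers $c_1\le\dots\le c_k$ such that
$$\lim_{t\to\infty}\int_M\varphi(x_1)\,\rho_{q+t\vv,s+t}=\varphi(c_1)+\dots+\varphi(c_k)$$
for all $q$, $s$ and all $\varphi\in C^2$. The closure of $x_1(M)$ is $[c_1,c_k]$.
\item If $M$ is not a plane, then $\liminf_{R\to\infty}R^{-1}\int_{M_R}H^2>0$.
\item If $M$ is not a plane, then there are $q_i\in\R^2$ and $s_i\to\infty$ such that
$$\limsup_{i\to\infty}\int_M\rho_{q_i,s_i}\le k-2 .$$
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas.

\begin{lemma}\label{tilt}
For all $q\in\R^2$ and $R\ge1$,
\begin{equation}\label{tiltest}
\area M_R(q)\le CR^2\qquad\text{and}\qquad\int_{M_R(q)}|\xi'|^2\le CR .
\end{equation}
If $\int_MH^2<\infty$, then $\int_{M_R}|\xi'|^2=o(R)$ as $R\to\infty$.
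\end{lemma}

\begin{proof}
The area bound follows from the finiteness of the entropy. Let $0\le\eta\le1$ be supported in $D_{2R}(q)$, equal to $1$ on $D_R(q)$, and with $|D\eta|\le2/R$. Then \eqref{id1} with $\varphi=x_1^2$ gives the second bound. Next, multiply the equation $\frac12\Delta x_1^2=|\xi'|^2+x_1\xi_1\xi_3$ by $\eta^2$, integrate by parts and absorb the gradient term. We obtain
$$\int_{M_R}|\xi'|^2\le C+C\int_{M_{2R}}|H|\le C+C\int_{M_{R_0}}|H|+CR\Big(\int_{M\setminus M_{R_0}}H^2\Big)^{1/2}$$
for every $R_0$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{weighted}
Fix $q\in\R^2$ and $s\ge1$. For $t\ge0$ put
$$\rho:=\rho_{q+t\vv,s+t},\qquad P:=\langle\vv-D\log\rho,\xi'\rangle,\qquad I_\varphi(t):=\int_M\varphi\,\rho .$$
Then
\begin{equation}\label{Iprime}
I'_\varphi(t)=\int_M\Big\{\varphi''|\xi'|^2+\varphi P^2-\frac{\varphi\,|\xi'|^2}{2(s+t)}\Big\}\rho .
\end{equation}
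Moreover, with $C$ independent of $q$ and $s$,
\begin{equation}\label{err}
\int_0^\infty\!\!\int_M\Big(\frac1{s+t}+|D\log\rho|^2\Big)|\xi'|^2\rho\,dt\le\frac{C}{\sqrt s}
\end{equation}
and
\begin{equation}\label{diss}
\int_0^\infty\!\!\int_M\big(P^2+|\xi'|^2\big)\rho\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
By the area bound, \eqref{id1} and \eqref{id2} remain valid for $\eta=\rho$ and $Y=D\rho$. Since $\partial_t\rho=\dv D\rho-\partial_3\rho$, they yield
$$I'_\varphi=\int_M\Big\{\varphi''|\xi'|^2\rho+\varphi\big(\xi_3^2\rho-2\xi_3\langle D\rho,\xi'\rangle+D^2\rho(\xi',\xi')\big)\Big\}.$$
This is \eqref{Iprime}, because $D^2\log\rho=-\operatorname{Id}/(2(s+t))$. Summing the second estimate in \eqref{tiltest} over a grid of mesh $\sqrt{s+t}$, we see that the inner integral in \eqref{err} is at most $C(s+t)^{-3/2}$. This proves \eqref{err}. Finally, $I_\varphi$ is bounded. Integrating \eqref{Iprime} with $\varphi=1$ and with $\varphi=x_1^2$, we get the two parts of \eqref{diss}.
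\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(a) By Lemma \ref{weighted} the limit $I_\varphi(\infty)$ exists. It does not depend on $(q,s)$, because the derivatives of $I_\varphi(t)$ with respect to $q$ and $s$ are $O(t^{-1/2})$. Hence $I_\varphi(\infty)=\int\varphi\,d\mu$ for a non-negative measure $\mu$ on $[-b,b]$. By Theorem \ref{mono},
\begin{equation}\label{convex}
\int_M\varphi\,\Phi_{p,s}\le\int\varphi\,d\mu\qquad\text{for all convex }\varphi\ge0\text{ of class }C^2.
\end{equation}
In particular the mass of $\mu$, which is at most $\lambda(M)$, equals $\lambda(M)$.

We claim that $\mu$ is a sum of unit Dirac masses. By \eqref{diss} there are $t_i\to\infty$ with $t_i\int_M|\xi'|^2\rho_{t_i\vv,t_i}\to0$. Therefore
$$\int_{M_{L\sqrt{t_i}}(t_i\vv)}|\xi'|^2\to0\qquad\text{for every }L>0.$$
Set $u_i(y):=N_\varphi(t_i\vv+\sqrt{t_i}\,y)$. From \eqref{divN}, the area bound and the Cauchy--Schwarz inequality,
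$$\Big|\int u_i\dv Y\,dy\Big|\le o(1)\sup|DY|,$$
uniformly for $Y$ supported in a fixed disc. Thus every weak limit of the measures $u_i\,dy$ is a constant multiple of $dy$. Testing with $\rho_{0,1}$ and using \eqref{count} and \eqref{tiltest}, we find that the constant is $\int\varphi\,d\mu$. By Lemma \ref{constancy}, $u_i$ converges to this constant in measure on $D_1$. After passing to a diagonal subsequence, the convergence holds at one and the same point of $D_1$ for all the monomials $\varphi=1,x_1,x_1^2,\dots$. So $\mu$ is a weak limit of finite sums of unit Dirac masses on $[-b,b]$, and it is itself such a sum $\delta_{c_1}+\dots+\delta_{c_k}$.

The points $c_j$ lie in the closure of the interval $x_1(M)$. Conversely, \eqref{convex} with $\varphi=\dist(\cdot,[c_1,c_k])^3$ shows that $x_1(M)\subset[c_1,c_k]$.

\smallskip
(b) Put $h(R):=\int_{M_R}H^2$, and suppose that $h(3R_i)=o(R_i)$ for a sequence $R_i\to\infty$. We will show that $H\equiv0$.

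By \eqref{quant} and \eqref{tiltest} we can fix $\ell\ge1$ so large that the smooth function $n:=N*\chi_\ell$ satisfies
$$\dist(n(q),\Lambda)\le C\ell^{-1/2}<\tfrac12\qquad\text{whenever}\quad\int_{M_{3\ell}(q)}H^2\le1.$$
From now on constants may depend on $\ell$. For $s>3\ell$ let $\mathcal A_s:=M\cap\{|r-s|<3\ell\}$, and call $s$ \emph{good} if $\int_{\mathcal A_s}H^2\le1$. By Fubini's theorem, the radii $s\in[R_i,2R_i]$ which are not good have measure at most $6\ell\,h(3R_i)$. This is less than $R_i/2$ for large $i$.

Let $s\in[R_i,2R_i]$ be good. As the circle $\partial D_s$ is connected, the element $k_s$ of $\Lambda$ nearest to $n(q)$ is the same for all $q\in\partial D_s$. By \eqref{quant} and $|H|\le|\xi'|$,
$$\int_{\partial D_s}|n-k_s|\le C\int_{\mathcal A_s}|\xi'|^2 .$$
For $\eta:=\mathbf 1_{D_s}*\chi_\ell$ we have
$$-\int N\,\partial_3\eta\,dy=\int_{D_s}\partial_3n\,dy=\int_{\partial D_s}(n-k_s)\frac{x_3}{s}.$$
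Hence \eqref{id1} with $\varphi=1$ and \eqref{count} give $h(R_i-\ell)\le C\int_{\mathcal A_s}|\xi'|^2$. Averaging over the good radii, we arrive at
$$h(R_i-\ell)\le\frac{C}{R_i}\int_{M_{3R_i}}|\xi'|^2 .$$
By \eqref{tiltest} the right hand side is bounded, so $\int_MH^2<\infty$. But then it tends to zero by Lemma \ref{tilt}, and $H\equiv0$. Thus $\vv$ is tangent to $M$ and lies in the kernel of the trace-free form $A$. So $M$ is a plane.

\smallskip
(c) Consider the blow-downs $N^R(y):=N(Ry)$. By the area bound, along some sequence $R\to\infty$ the measures $N^R\,dy$ converge weakly to $m\,dy$, where $m$ is a bounded function. Let $0<\sigma<1\le L$. Integrating \eqref{quant} with $\ell=\sigma R$ over $q\in D_{LR}$, we get
$$\int_{D_L}\dist(N^R*\chi_\sigma,\Lambda)\,dy\le C\,\frac{1+\sigma R}{R^2}\int_{M_{4LR}}|\xi'|^2\le CL\Big(\frac1R+\sigma\Big).$$
Letting first $R\to\infty$ and then $\sigma\to0$, we deduce that $m\in\Lambda$ almost everywhere.

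Take $\eta\in C_c^\infty(D_2)$ with $\eta\ge0$ and $\eta=1$ on $D_1$. Identity \eqref{id1} for $\varphi=1$ and $\eta(\cdot/R)$ shows that
$$\frac{h(R)}R\le-\int N^R\,\partial_3\eta\,dy+\frac CR .$$
By part (b), $\int m\,\partial_3\eta\,dy\neq0$, and so $m$ is not constant.

Finally, by \eqref{count} and \eqref{tiltest}, for all $q$ and $\sigma>0$ we have along our sequence
$$\int_M\rho_{Rq,R^2\sigma}\longrightarrow\int m\,\rho_{q,\sigma}\,dy .$$
It follows that $m\le k$. Since $m$ takes at least two values in $\Lambda$, it has a Lebesgue point $q$ with $m(q)\le k-2$. A diagonal sequence with $\sigma\to0$ and $R^2\sigma\to\infty$ has the required property.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We will deduce the theorem from the following more general statement.

\begin{proposition}\label{existence}
Let $k\ge4$ and $l\ge1$ be integers with $k+l$ even, and suppose that the angles $-\pi<\theta_1<\dots<\theta_k<\pi$ satisfy
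\begin{equation}\label{balance}
e^{i\theta_1}+\dots+e^{i\theta_k}=l .
\end{equation}
For every small $\varepsilon>0$ there is a properly embedded translator of width $\theta_k-\theta_1$ and entropy $k$ which has bounded curvature and is invariant under the translation by $2\varepsilon\ee_2$. Its quotient is a sphere with $k+l$ punctures. Outside a cylinder around the $x_2$-axis it is smoothly asymptotic to $k$ upward and $l$ downward half-planes parallel to $\{x_1=0\}$.
\end{proposition}

Put $\theta_j:=\pi$ for $k<j\le k+l$, and let $T_j:=(\sin\theta_j,0,\cos\theta_j)$. These vectors have sum zero, and $k+1\ge5$ of them are distinct. In particular $\theta_1<0<\theta_k$, and the $T_j$ do not lie in a closed half-plane, so that $0<\theta_3-\theta_2<\pi$. Let $\Sigma$ be the corresponding saddle tower and $X_0$ its position vector. We will deform $\Sigma$ into a solution of $\HH=\varepsilon\vv^\perp$ and then dilate it by the factor $\varepsilon$. As in \cite{KMP}, the deformation consists of a decaying function and of finitely many parameters that move the ends.

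\medskip
{\bf STEP 1:} We set up the equation. Take the points $p_j$ of Theorem \ref{tower} in the $x_1x_3$-plane, and choose in this plane vectors $n_j$ transversal to $T_j$. Since $T_1$ and $T_k$ are not vertical, we can arrange that
\begin{equation}\label{extreme}
p_1,\,p_k\ \text{lie on the $x_3$-axis}\qquad\text{and}\qquad n_1=n_k=\vv .
\end{equation}
Our parameters are $\mathbf a=(a_1,\dots,a_{k+l},\beta_2,\beta_3)$, and we put $\beta_j:=0$ for $j\ne2,3$. For $\varepsilon\ge0$ define curves $\gamma_j(s)$, $s\ge0$, by
$$\gamma_j(0)=p_j+a_jn_j,\qquad\gamma_j'=(\sin\theta,0,\cos\theta),\qquad\theta'=-\varepsilon\sin\theta,\qquad\theta(0)=\theta_j+\beta_j .$$
The cylinder over $\gamma_j$ in the direction $\ee_2$ solves $\HH=\varepsilon\vv^\perp$. If $j>k$, then $\theta\equiv\pi$ and $\gamma_j$ is a vertical ray. If $j\le k$, then
\begin{equation}\label{theta}
\tan\frac{\theta(s)}2=e^{-\varepsilon s}\tan\frac{\theta(0)}2 ,
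\end{equation}
and $\varepsilon x_1+\theta$ is constant along $\gamma_j$. Let $\nu_j(s)$ be the unit normal of $\gamma_j$ in the $x_1x_3$-plane, oriented so that for $\varepsilon=0$ and $\mathbf a=0$ it is the limit of $\xi$ at the $j$-th end.

Let $\zeta_j=\zeta_j(s)\in[0,1]$ be a cut-off function supported in the $j$-th end and equal to $1$ for $s\ge s_0+1$. Extend $s$ to a smooth even function on $\Sigma$, less than $s_0$ outside the ends. Denote by $\mathscr X$ and $\mathscr Y$ the Banach spaces of even functions $u$ such that $e^su$ has finite $C^{2,1/2}$-norm and finite $C^{0,1/2}$-norm, respectively. For small $\varepsilon$, $\mathbf a$ and $u\in\mathscr X$ define an immersion $X:\Sigma\to\R^3/2\mathbb Z\ee_2$ by $X:=X_0+u\xi$ outside the ends, and by
$$X:=(1-\zeta_j)(X_0+u\xi)+\zeta_j\big(\gamma_j(s)+x_2\ee_2+(f_j+u)\nu_j(s)\big)$$
on the $j$-th end. Then $X=X_0$ when $(\varepsilon,\mathbf a,u)=0$. We have to find a zero of
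$$\mathscr F_\varepsilon(\mathbf a,u):=\langle\HH_X-\varepsilon\vv,\xi_X\rangle .$$
Where $\zeta_j=1$, this function has the form
$$Q\big(\varepsilon\sin\theta(s),\,\varepsilon\cos\theta(s);\,U,DU,D^2U\big),\qquad U:=f_j+u,$$
where $Q$ is smooth and $Q(\cdot,\cdot\,;0,0,0)=0$. By \eqref{theta}, the derivatives of $\theta(s)$ with respect to $s$, $\beta_2$ and $\beta_3$ are bounded, uniformly in $s\ge0$ and $\varepsilon\in[0,1]$. Here it matters that the downward ends are not rotated. It follows that $\mathscr F_\varepsilon$ is a smooth map from a fixed neighborhood of $0$ in $\R^{k+l+2}\times\mathscr X$ to $\mathscr Y$, and that $\mathscr F_\varepsilon\to\mathscr F_0$ in $C^1$ as $\varepsilon\to0$. Moreover $\mathscr F_0(0,0)=0$.

\medskip
{\bf STEP 2:} We solve the equation.

\begin{claim}
The differential of $\mathscr F_0$ at the origin has a bounded right inverse.
\end{claim}

{\it Proof of the claim.} Since $\Sigma$ is minimal, the differential is $J\langle\dot X,\xi\rangle$, where $\dot X$ is the variation field. A variation $\dot u$ contributes to $\langle\dot X,\xi\rangle$ the product of $\dot u$ with a positive function that tends to $1$ at the ends. Modulo $\mathscr X$, the parameter $a_j$ contributes a non-zero multiple of $\zeta_j$, and $\beta_j$ contributes $\pm s\zeta_j$. So it suffices to consider
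$$J:\mathscr X\oplus\operatorname{span}\{\zeta_1,\dots,\zeta_{k+l},s\zeta_2,s\zeta_3\}\longrightarrow\mathscr Y .$$
The kernel is finite dimensional by Lemma \ref{nondeg}, and we have to prove surjectivity.

Let $h\in\mathscr Y$. By Green's formula, $\int_\Sigma J(s\zeta_j)\,\xi$ is twice the limit of $\xi$ at the $j$-th end. For $j=2,3$ these limits span the $x_1x_3$-plane. We may therefore assume that $h$ is $L^2$-orthogonal to $\xi_1$ and $\xi_3$. Being even, $h$ is then orthogonal to all bounded Jacobi functions, by Lemma \ref{nondeg}.

Write the equation $Ju=h$ in a smooth conformal metric of $\overline\Sigma$. A conformal coordinate $z$ centered at a puncture has modulus comparable to $e^{-\pi s}$. Thus the new right hand side is $O(|z|^{1/\pi-2})$, and it belongs to $L^p$ for some $p>1$. The Fredholm alternative provides a solution $u\in W^{2,p}(\overline\Sigma)\subset C^0(\overline\Sigma)$, which we may take even. In conformal cylindrical coordinates on an end, $u$ is bounded and its flat Laplacian is $O(e^{-s})$. The non-zero frequencies of the cross section are at least $\pi>1$. Separation of variables and the Schauder estimates show that, on each end, $u$ is a constant plus an element of $\mathscr X$. This proves the claim.

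\smallskip
By the implicit function theorem, for small $\varepsilon>0$ the map $\mathscr F_\varepsilon$ has a zero $(\mathbf a_\varepsilon,u_\varepsilon)$, which tends to $0$ with $\varepsilon$. Let $X_\varepsilon$ be the corresponding proper immersion. By elliptic regularity it parametrizes a smooth surface.

\medskip
{\bf STEP 3:} We show that $X_\varepsilon$ is injective. We have $\gamma_j(s)=\gamma_j(0)+\varepsilon^{-1}\Gamma_j(\varepsilon s)$, where $\Gamma_j$ is the unit speed curve that solves the equations of STEP 1 with $\varepsilon=1$ and leaves the origin at the angle $\vartheta_j:=\theta_j+\beta_j$. It is a vertical ray if $\vartheta_j\in\{0,\pi\}$. Otherwise it is the grim reaper arc
$$e^{-x_3}=\cos x_1-\cot\vartheta_j\,\sin x_1,\qquad x_1\text{ between }0\text{ and }\vartheta_j .$$
Curves with different angles meet only at the origin, where they have different directions, and they have different asymptotic rays. Hence, if $i\ne j$ and $\min\{i,j\}\le k$, we get $|\Gamma_i(s)-\Gamma_j(s')|\ge c\min\{s+s',1\}$, uniformly for small $\mathbf a$. Therefore
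$$|\gamma_i(s)-\gamma_j(s')|\ge c\min\{s+s',\varepsilon^{-1}\}-C,$$
and, taking $s'=0$, also $|\gamma_i(s)|\ge c\min\{s,\varepsilon^{-1}\}-C$ for every $i$. If $i,j>k$ are distinct, then $\gamma_i$ and $\gamma_j$ are vertical rays at distance at least $c$, by the observation after Theorem \ref{tower}.

The $j$-th end of $X_\varepsilon$ is a normal graph of height $O(e^{-s})$ over the cylinder over $\gamma_j$, which has an embedded tubular neighborhood of radius $c/\varepsilon$. So we can choose $s_1$, independent of small $\varepsilon$, such that $X_\varepsilon$ is injective on $\{s\ge s_1\}$. Next we can choose $s_2>s_1$ such that the images of $\{s\le s_1\}$ and $\{s\ge s_2\}$ are disjoint. On the compact set $\{s\le s_2\}$ the maps $X_\varepsilon$ converge in $C^1$ to the embedding $X_0$. Consequently $X_\varepsilon$ is an embedding for small $\varepsilon$.

\medskip
{\bf STEP 4:} Let $M$ be the lift to $\R^3$ of $\varepsilon X_\varepsilon(\Sigma)$. It is a connected, properly embedded translator with period $2\varepsilon\ee_2$. Its ends converge smoothly to vertical half-planes, so it has bounded curvature and bounded area ratios, and hence finite entropy. The $l$ downward half-planes lie at $x_1=O(\varepsilon)$. The $k$ upward ones lie at
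$$x_1=c_j:=\theta_j+\beta_j+\varepsilon\langle\gamma_j(0),\ee_1\rangle .$$
These are therefore the numbers of Theorem \ref{structure}(a). They are increasing for small $\varepsilon$, and $c_1=\theta_1$, $c_k=\theta_k$ by \eqref{extreme}. Thus $\lambda(M)=k$. Every slab containing $M$ is parallel to the period, so the width is $\theta_k-\theta_1$. This proves Proposition \ref{existence}.

\medskip
{\bf STEP 5:} It remains to choose the angles. Let $k\ge4$ and $w_k<w<\pi$. On the connected set of all $k$-tuples
$$-w/2=t_1<t_2<\dots<t_k=w/2$$
consider $S:=\sum e^{it_j}$. If $t_2,\dots,t_{k-1}$ tend to $0$, then $|S|$ tends to $k-2+2\cos(w/2)>k-2$. If $\lfloor k/2\rfloor$ of the $t_j$ tend to $-w/2$ and the others to $w/2$, then $|S|^2$ tends to
$$k^2-4\lfloor k^2/4\rfloor\sin^2(w/2),$$
which is less than $(k-2)^2$ by \eqref{wk}. Hence $|S|=k-2$ for some $k$-tuple. The angles $\theta_j:=t_j-\arg S$ lie in $(-\pi,\pi)$ and satisfy \eqref{balance} with $l=k-2$, and $\theta_k-\theta_1=w$.

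For the width $\pi$ take $k=6$, $l=2$ and the angles $\pm\pi/2$, $\pm\arccos(1/3)$, $\pm\arccos(2/3)$. This completes the proof of Theorem A. \qed

\section{Proof of Theorem B}\label{sec:B}

After a rigid motion that preserves $\vv$, we may assume that $M\subset S_b$ with $b=w/2<\pi/2$. Constants may now depend on $M$.

\medskip
{\bf STEP 1:} We show that the entropy is finite. The argument is modeled on the use of universal superharmonic functions for minimal surfaces by Collin, Kusner, Meeks and Rosenberg \cite{CKMR}.

\begin{claim}\label{parabola}
For all large $t$ we have $\area M_{3\sqrt t}(t\vv)\le Ct$.
\end{claim}

{\it Proof of the claim.} Let $\mathscr L:=\Delta+\langle\nabla x_3,\nabla\,\cdot\,\rangle$. For the restriction to $M$ of a function $f$ on $\R^3$,
$$\mathscr Lf=\operatorname{tr}D^2f-D^2f(\xi,\xi)+\partial_3f .$$
Choose $a>1$ with $ab<\pi/2$, and put $\varphi:=\cos(ax_1)$. Then $\varphi\ge c$ on $M$ and $\mathscr L\varphi=-a^2\varphi|\xi'|^2$. Consider also
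$$G(y):=e^{-x_3/2}K_0(r/2),$$
where $K_0$ is the modified Bessel function. Up to a factor, this is the Green's function of $\mathscr L$ on a vertical plane, which is used in \cite{GMM3} to measure the decay of graphical ends. It satisfies $\operatorname{tr}D^2G+\partial_3G=0$ for $r>0$. By the standard asymptotics of $K_0$ and its derivatives, as $r\to\infty$,
$$\log G=-\tfrac12(x_3+r+\log r)+O(1),\qquad D\log G=-\tfrac12(\vv+Dr)+O(r^{-1}),$$
and $D^2\log G=O(r^{-1})$. Hence
$$\mathscr LG=-D^2G(\xi',\xi')\ge-(1+C/r)\,G\,|\xi'|^2 .$$
Since $a>1$, there is a regular value $r_0$ of $r$ such that $u:=G/\varphi$ satisfies
\begin{equation}\label{sub}
\dv_M\big(e^{x_3}\varphi^2\nabla u\big)=e^{x_3}\big(\varphi\,\mathscr LG-G\,\mathscr L\varphi\big)\ge c\,e^{x_3}G\,|\xi'|^2\quad\text{on }M\cap\{r\ge r_0\}.
\end{equation}
Note that $u\le Cr^{-1/2}$ there. So, if $\beta:(0,\infty)\to[0,1]$ is a non-decreasing Lipschitz function that vanishes near $0$, then $\beta(u)$ has compact support. We multiply \eqref{sub} by $\beta(u)$ and integrate by parts:
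\begin{equation}\label{flux}
\int_{M\cap\{r\ge r_0\}}e^{x_3}G\,\Big\{\varphi\,u\beta'(u)\,|\nabla\log u|^2+c\,\beta(u)|\xi'|^2\Big\}\le\int_{M\cap\{r=r_0\}}e^{x_3}|\nabla u| .
\end{equation}
The right hand side is finite and does not depend on $\beta$.

Let $t$ be large. On $M_{3\sqrt t}(t\vv)$ we have $r-x_3\le C$, and so
$$e^{x_3}G\ge\frac{c}{\sqrt t},\qquad|\log u+t|\le4\sqrt t,\qquad\partial_3\log u\le-\frac12,\qquad|D\log u|\le C .$$
The last two inequalities imply that
$$|\nabla\log u|\ge|\langle D\log u,\vv-\xi_3\xi\rangle|\ge\tfrac12-C|\xi'|,$$
and therefore $|\nabla\log u|^2+|\xi'|^2\ge c$. Let $\beta$ increase from $0$ to $1$, linearly in $\log u$, on the range $|\log u+t|\le5\sqrt t$. Then the integrand on the left of \eqref{flux} is at least $c/t$ on $M_{3\sqrt t}(t\vv)$. This proves the claim.

\smallskip
Now fix $p\in\R^3$ and $s>0$, and apply Theorem \ref{mono} with the cut-off function mentioned after it:
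$$\int_M\Big(1-\frac{|x-p|^2}{t}\Big)^3_+\Phi_{p,s}\le\frac{125}{4\pi t}\,\area\big\{M\cap\mathbb B_{\sqrt{5t}}(p+t\vv)\big\}.$$
For large $t$ this ball projects into $D_{3\sqrt t}(t\vv)$. Letting $t\to\infty$ and using Claim \ref{parabola}, we get a bound for $\int_M\Phi_{p,s}$ that is independent of $p$ and $s$. Thus $\lambda(M)<\infty$, and all the results of Section \ref{sec:structure} apply. In particular $\lambda(M)$ is an integer $k$.

\medskip
{\bf STEP 2:} We claim that the numbers $c_j\in[-b,b]$ of Theorem \ref{structure} satisfy
\begin{equation}\label{main}
\sum_{j=1}^k\cos(c_j-\alpha)\le k-2\qquad\text{whenever}\quad|\alpha|\le\frac\pi2-b .
\end{equation}
Indeed, $\varphi:=\cos(x_1-\alpha)$ satisfies $0\le\varphi\le1$ on $M$ and $\varphi''=-\varphi$. In the notation of Lemma \ref{weighted}, for $0<\varepsilon\le1$,
$$P^2-|\xi'|^2\le\big(\varepsilon+2\varepsilon^{-1}|D\log\rho|^2\big)|\xi'|^2 .$$
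From \eqref{Iprime}, \eqref{err} and \eqref{diss} we obtain $I_\varphi(\infty)-I_\varphi(0)\le C\varepsilon+C\varepsilon^{-1}s^{-1/2}$. With $\varepsilon=s^{-1/4}$ this gives
$$\sum_{j=1}^k\cos(c_j-\alpha)\le\int_M\rho_{q,s}+Cs^{-1/4}$$
for all $q\in\R^2$ and $s\ge1$. Since $M$ is not a plane, \eqref{main} follows from Theorem \ref{structure}(c). For $\alpha=0$ the left hand side of \eqref{main} is positive. Hence $k\ge3$, and part (a) is proved.

\medskip
{\bf STEP 3:} We deduce part (b) from \eqref{main}. Write $S:=\sum e^{ic_j}=|S|e^{i\theta}$ with $|\theta|\le b$. By reflection we may assume that $\theta\ge0$. We distinguish two cases.

{\it Case A:} $\theta\le\pi/2-b$. Taking $\alpha=\theta$ in \eqref{main} we get $|S|\le k-2$. If all but one of the $c_j$ are kept fixed, then $|S|$ is smallest when the remaining one is an endpoint of $[-b,b]$, because $2b<\pi$. Consequently
$$(k-2)^2\ge|S|^2\ge\min_{0\le j\le k}\big|je^{ib}+(k-j)e^{-ib}\big|^2=k^2-4\lfloor k^2/4\rfloor\sin^2b .$$
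This says that $w\ge w_k$.

{\it Case B:} $\theta>\pi/2-b$. Put $t_j:=c_j+b\in[0,w]$. By \eqref{main} with $\alpha=\pi/2-b$, and since $\theta+b\in(\pi/2,\pi)$,
\begin{equation}\label{caseB}
\sum\sin t_j\le k-2\qquad\text{and}\qquad\sum\cos t_j=|S|\cos(\theta+b)<0 .
\end{equation}
Summing the inequalities $\cos b\le\cos c_j=\cos t_j\cos b+\sin t_j\sin b$, we find that $k\cos b<(k-2)\sin b$, that is,
$$\sin^2b>\frac{k^2}{k^2+(k-2)^2}.$$
For $k=4,5,6$ the right hand side equals $\frac45,\frac{25}{34},\frac9{13}$, while $\sin^2(w_k/2)$ equals $\frac34,\frac23,\frac59$. For $k\ge7$ it exceeds $\frac12$, while $\sin^2(w_k/2)\le\frac4{k+1}\le\frac12$. So $w>w_k$ if $k\ge4$.

If $k=3$, then \eqref{caseB} gives $\sum(\sin t_j+\cos t_j)<1$. Each term is at least $-1$, and it is at least $1$ if $t_j\le\pi/2$. Thus two of the $t_j$ exceed $\pi/2$. Then $w>\pi/2$ and $2\sin w\le1$, which means that $w\ge5\pi/6$. This proves part (b).

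\medskip
{\bf STEP 4:} To estimate the genus we construct a smooth substitute for the sign of $\xi_1$ whose Dirichlet energy is controlled by the total curvature. Let $\delta:=(\pi/2-b)/2$, and let $\Omega$ be the area form of $M$.

\begin{claim}\label{gauss}
There exist a smooth function $F:M\to[-1,1]$ and a smooth $1$-form $\sigma$ on $M$ such that $F=\operatorname{sign}\xi_1$ wherever $|\xi'|\le\sin\delta$, and
$$|\sigma|\le C|A|,\qquad d\sigma\ge\big(K+c\,|\nabla F|^2\big)\,\Omega .$$
\end{claim}

{\it Proof of the claim.} Where $\xi'\ne0$, write
$$\xi=(\cos t,\,\sin t\cos\psi,\,\sin t\sin\psi),\qquad t\in(0,\pi).$$
The vectors $E_1:=(-\sin t,\cos t\cos\psi,\cos t\sin\psi)$ and $E_2:=(0,-\sin\psi,\cos\psi)$ form a positive orthonormal frame of $M$, and $d\xi=E_1\,dt+E_2\sin t\,d\psi$. The matrix $B_{ij}:=\langle d\xi(E_j),E_i\rangle$ is symmetric, and the translator equation reads
$$B_{11}+B_{22}=-\sin t\sin\psi .$$
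In this frame the forms $dt$, $\sin t\,d\psi$ and $dx_1$ have the components $(B_{11},B_{12})$, $(B_{12},B_{22})$ and $(-\sin t,0)$. So $\omega:=dt-\sin\psi\,dx_1$ has the components $(-B_{22},B_{12})$. It follows that
$$|\omega|=\sin t\,|d\psi|,\qquad\omega\wedge d\psi=-\sin t\,|d\psi|^2\,\Omega,\qquad\sin t\,dt\wedge d\psi=K\,\Omega .$$
Consider the corrected angle $\tilde t:=t-x_1\sin\psi$. Since $d\tilde t=\omega-x_1\cos\psi\,d\psi$, we have
$$|d\tilde t|\le3|d\psi|\qquad\text{and}\qquad d\tilde t\wedge d\psi=-\sin t\,|d\psi|^2\,\Omega .$$
Let $\Psi$ be a smooth non-increasing function, equal to $1$ on $(-\infty,\pi/2-\delta]$ and to $-1$ on $[\pi/2+\delta,\infty)$. Define
$$F:=\Psi(\tilde t),\qquad\sigma:=(F-\cos t)\,d\psi .$$
Because $|\tilde t-t|\le b=\pi/2-2\delta$, we have $F=1$ for $t\le\delta$ and $F=-1$ for $t\ge\pi-\delta$. In these regions $\sigma$ is the pull-back by $\xi$ of the form $(\pm1-\cos t)\,d\psi$, which is smooth at the corresponding pole of the sphere. Hence $F$ and $\sigma$ extend smoothly to $M$, and $|\sigma|\le C|A|$. Finally,
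$$d\sigma=\big(|\Psi'(\tilde t)|\sin t\,|d\psi|^2+K\big)\,\Omega,$$
and $\sin t\ge\sin\delta$ wherever $\Psi'(\tilde t)\neq0$. This proves the claim.

\medskip
{\bf STEP 5:} We finish the proof of part (c), localizing the Gau{\ss}--Bonnet formula in the manner of Ilmanen \cite{Il}. Let $g(s)$ be the genus of $M_s$, summed over its components.

For a regular value $s$ of $r$, let $\kappa$ be the curvature of the space curve $\partial M_s$. Its curvature vector lies in the span of the unit vectors $\xi$ and $Dr$, and its inner products with them are bounded by $|A|$ and $1/s$. Thus $\kappa\le(|A|+1/s)/|\nabla r|$. By Fenchel's theorem, $\partial M_s$ has at most $\frac1{2\pi}\int\kappa$ components. The Gau{\ss}--Bonnet formula therefore gives
$$-\int_{M_s}K\le4\pi g(s)+2\int_{\partial M_s}\frac{|A|+1/s}{|\nabla r|}.$$
For $R\ge1$ let $\zeta:=\min\{1,(2-r/R)_+\}$ and $Z:=\int_M\zeta^2|A|^2$. We average the last inequality over $s\in[R,2R]$ with the density $2(2-s/R)/R$. By the coarea formula and the area bound,
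\begin{equation}\label{GB}
-\int_M\zeta^2K\le4\pi g(2R)+\frac4R\int_M\zeta\Big(|A|+\frac1R\Big)\le4\pi g(2R)+C\sqrt Z+C .
\end{equation}
Since $|A|^2=H^2-2K$ and $\int_M\zeta^2H^2\le CR$ by \eqref{tiltest}, we deduce that $Z\le C(R+g(2R))$. By Stokes' theorem, $\int_M\zeta^2d\sigma\le C\sqrt Z$. Claim \ref{gauss} and \eqref{GB} now imply that
\begin{equation}\label{energy}
\int_{M_R}|\nabla F|^2\le Cg(2R)+C\sqrt{R+g(2R)} .
\end{equation}

On the other hand, take $\eta\in C_c^\infty(D_R)$ with $0\le\eta\le1$, $\eta=1$ on $D_{R/2}$ and $|D\eta|\le4/R$. Observe that $|1-F\xi_1|\le C|\xi'|^2$ and $d\eta\wedge dx_2=-\xi_1\,\partial_3\eta\;\Omega$. From \eqref{id1} with $\varphi=1$, \eqref{tiltest} and Stokes' theorem,
$$\int_{M_{R/2}}H^2\le C+\int_MF\,d\eta\wedge dx_2=C-\int_M\eta\,dF\wedge dx_2\le C+\int_{M_R}|\nabla F| .$$
The gradient of $F$ vanishes outside the set $\{|\xi'|\ge\sin\delta\}$, which has area at most $CR$ in $M_R$ by \eqref{tiltest}. Hence
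$$\int_{M_{R/2}}H^2\le C+C\sqrt R\,\Big(\int_{M_R}|\nabla F|^2\Big)^{1/2}.$$
By Theorem \ref{structure}(b) the left hand side is at least $cR$ for large $R$. Thus $\int_{M_R}|\nabla F|^2\ge cR$, and \eqref{energy} forces $g(2R)\ge cR$ for all large $R$. As $M_{2R}\subset\mathbb B_{2R+b}(0)$, this proves part (c) and completes the proof of Theorem B. \qed

\end{document}
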